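# Exact asymptotics of visibility in Brownian interlacements, Poisson cylinders and Boolean models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_{\rm vis}(r)$ be the probability of seeing to distance $r$ in some direction through a random field of obstacles, and let $f(r)$ be the probability of doing so in a fixed direction. Mu and Sapozhnikov determined $P_{\rm vis}(r)/f(r)$ up to constant factors for Brownian interlacements, Poisson cylinders and Boolean models. We find its exact asymptotics in all three models and all dimensions, with an explicit constant and an error bound. We also prove that the set of visible directions, conditioned to be non-empty and rescaled, converges to the typical cell of a Poisson hyperplane tessellation.

## 1. Introduction

### Notation and models

Let $d\ge2$ and $n=d-1$, and write $x=(x_1,x')\in\mathbb R\times\mathbb R^n$. Let $\mathbb S$ be the unit sphere of $\mathbb R^d$ and $\sigma$ its surface measure. We write $\kappa_j$ for the volume of the $j$-dimensional unit ball ($\kappa_0=1$), $|K|$ for the volume of a set $K$, and $B_R$ for the closed ball of radius $R$ about $0$ in $\mathbb R^n$. The uniform probability measure on the unit sphere of $\mathbb R^n$ is $d\theta$. Put $\ell=[0,re_1]$, and let $\ell(s)$ be its closed $s$-neighbourhood.

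An *obstacle* $\xi=(F,a)$ occupies the closed $a$-neighbourhood of a closed set $F\subset\mathbb R^d$. The obstacles form a Poisson process with intensity measure $\Lambda$. Fix $\alpha>0$. The models and their normalisations are those of [MS1].

* **Boolean model.** Here $F=\{x\}$ and $\Lambda=\alpha\,dx\,\mathsf Q(da)$. The measure $\mathsf Q$ is the law of a random variable $\rho>0$ with $\mathsf E\rho^d<\infty$. (Balls of radius zero do not affect $P_{\rm vis}$ or $f$, so we discard them.)
* **Poisson cylinders.** Here $a=\rho>0$ is fixed and $F=p+\mathbb Rw$. The direction $w$ is uniform on $\mathbb S$, and $p$ has intensity $\alpha$ times Lebesgue measure on $w^\perp$.
* **Brownian interlacements** ($d\ge3$). Here $a=\rho>0$ is fixed and the sets $F$ are Brownian trajectories. Their union misses a compact set $K$ with probability $e^{-\alpha\,\mathrm{cap}(K)}$. Capacity refers to the Green function $\frac{\Gamma(d/2-1)}{2\pi^{d/2}}|x-z|^{2-d}$.

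Let $V=V_r$ be the set of $u\in\mathbb S$ such that $[0,ru]$ meets no obstacle. Then
$$f(r)=\mathsf P(e_1\in V),\qquad P_{\rm vis}(r)=\mathsf P(V\neq\emptyset).$$

### Previous results

Calka, Michel and Porret-Blanc [CMP] bounded $P_{\rm vis}$ for Boolean models, and Elias and Tykesson [ET] did so for Brownian interlacements. In the plane, circle-covering formulas give exact series and tail bounds; see [CMP], and [C] for Poisson lines.

The best general result I know is that of Mu and Sapozhnikov [MS1, Theorem 1.1]:
$$c_1(r/\delta)^{d-1}f(r)\le P_{\rm vis}(r)\le c_2(r/\delta)^{d-1}f(r).\tag{1}$$
The constants are unspecified, and $\delta=\delta(r)$ is given in the table below.

In [MS2] the same authors condition on a *fixed* point $re_1$ being visible. They prove that the radius of the largest visible ball around it, divided by $\delta$, is asymptotically exponential with an explicit rate. Their later papers give bounds for multi-hop visibility [MS3] and a law of large numbers for the longest vacant segment in a large ball [MS4]. To my knowledge, convergence of $P_{\rm vis}(r)/((r/\delta)^{d-1}f(r))$ was not known for any of the three models in any dimension $d\ge3$.

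### New results

Define $\delta$, $\lambda$ and $\varepsilon$ as follows.

| Model | $\delta$ | $\lambda$ | $\varepsilon$ |
|---|---|---|---|
| Boolean, $d\ge3$ | $1/r$ | $\frac12\alpha(d-1)\kappa_{d-1}\mathsf E\rho^{d-2}$ | $r^{-1/2}$ |
| Boolean, $d=2$ | $1/r$ | $\alpha$ | $r^{-1/2}+\mathsf Q((0,r^{-1/2}))$ |
| Cylinders, $d\ge3$ | $1/r$ | $\alpha\frac{(d-1)(d-2)\kappa_{d-1}^2}{2d\kappa_d}\rho^{d-3}$ | $r^{-1/2}$ |
| Cylinders, $d=2$ | $1$ | $2\alpha/\pi$ | $r^{-1/2}$ |
| Interlacements, $d\ge4$ | $1/r$ | $\frac14\alpha(d-1)(d-3)^2\kappa_{d-1}\rho^{d-4}$ | $r^{-1/2}$ |
| Interlacements, $d=3$ | $r^{-1}\log^2r$ | $\pi\alpha/(2\rho)$ | $\log\log r/\log r$ |

Put
$$\gamma=\kappa_n\Big(\frac{\kappa_{n-1}\lambda}{2n\kappa_n}\Big)^n .$$

**Theorem 1.** *In each of these cases, as $r\to\infty$,*
$$P_{\rm vis}(r)=d\kappa_d\,\gamma\,\Big(\frac r\delta\Big)^{d-1}f(r)\,\Big(1+O\big(\varepsilon\log^2(1/\varepsilon)\big)\Big).$$

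For example, in $d=3$ the ratio $P_{\rm vis}(r)/f(r)$ is asymptotic to
$$\pi^2\alpha^2(\mathsf E\rho)^2r^4,\qquad \frac{\pi^2\alpha^2}{16}r^4,\qquad \frac{\pi^2\alpha^2}{4\rho^2}\,\frac{r^4}{\log^4r}$$
for balls, cylinders and interlacements respectively.

Consider the stationary isotropic Poisson hyperplane process in $\mathbb R^n$ in which the mean number of hyperplanes meeting $B_1$ is $\lambda$. Let $Z$ be its typical cell, regarded as a compact subset of $\{0\}\times\mathbb R^n$.

**Theorem 2.** *Let $N=r/\delta$. Let $G(K,t)$ be a bounded function of a non-empty compact set $K\subset\mathbb R^d$ and a number $t\ge0$. Assume that $G$ is jointly continuous, for the Hausdorff metric in $K$, and invariant under rigid motions of $K$. Then, in each case,*
$$\mathsf E\big[G(N\overline V,N^n\sigma(V))\,\big|\,V\ne\emptyset\big]\longrightarrow\mathsf E\,G(Z,|Z|).$$

So the entire visible set is asymptotically a single convex polytope. Up to scale, its law is the same in all three models.

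For balls and cylinders $f(r)$ is elementary (see (13) and (14)), so Theorem 1 is fully explicit. For interlacements in $d\ge4$ we also determine the asymptotics of $f$. In dimension four the resulting power of $r$ varies continuously with the parameters.

**Theorem 3.** *For Brownian interlacements with $d\ge4$, put $k=\frac12(d-1)(d-3)\kappa_{d-1}\rho^{d-3}$. There is $C_*=C_*(d,\alpha,\rho)\in(0,\infty)$ such that*
$$P_{\rm vis}(r)\sim\begin{cases}C_*\,r^{6-4\alpha\rho^2}e^{-2\pi\alpha\rho r},&d=4,\\ C_*\,r^{2(d-1)}e^{-\alpha kr},&d\ge5.\end{cases}$$

### Method and credit

The harmonic-mean formula of Poisson clumping [A] reads
$$P_{\rm vis}(r)=d\kappa_d\,f(r)\,\mathsf E[1/\sigma(V)\mid e_1\in V].$$
Its integrand is unbounded, so a local limit theorem for $V$ does not suffice. We instead divide by the area visible after all obstacles have been thinned by $\delta$, which gives a bounded integrand. A similar lowering of the level is used for Gaussian fields in [ABL]. We then couple the clearance of nearby lines of sight with a minimum of Poisson affine functions. An exact identity (Lemma 4) removes the effect of the thinning.

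The approximation of small holes in a dense Boolean model by Poisson polytopes goes back to Hall [H]; see also Janson [J]. Except for planar cylinders, $\lambda$ is the rate found in [MS2]. The only estimate we import from the visibility literature is the two-point bound (12) of [MS1].

Throughout, $r$ is large, and constants $c,C$ may depend on the model and its parameters but not on $r$.

## 2. The limit field

Let $m$ be a finite measure on $B_1\subset\mathbb R^n$, invariant under orthogonal maps, with
$$b=m(B_1),\qquad\int|v|\,m(dv)=\lambda>0.$$
Let $\{(h_i,v_i)\}$ be a Poisson process on $(0,\infty)\times B_1$ with intensity $dh\,m(dv)$. Define
$$Y(y)=\min_i\big(h_i-\langle v_i,y\rangle\big),\qquad Z_s=\{y\in\mathbb R^n:Y(y)>s\},\qquad M=\sup Y.$$
The function $Y$ is concave and 1-Lipschitz, and $Y(0)>0$.

For $v_i\neq0$, the hyperplane $\{\langle v_i,y\rangle=h_i\}$ has distance $h_i/|v_i|$ from the origin and normal $v_i/|v_i|$. These pairs have intensity $\lambda\,dp\,d\theta$. Hence $Z_0$ is the interior of the zero cell of the tessellation in Theorem 2.

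That tessellation has $\gamma$ cells per unit volume, and its zero cell is, up to translation, the volume-biased typical cell [SW, Theorems 10.3.3 and 10.4.1]. We identify open convex sets with their closures. Then, for every bounded measurable translation-invariant $G$,
$$\mathsf E\big[G(Z_0)/|Z_0|\big]=\gamma\,\mathsf E\,G(Z).\tag{2}$$

Cover the unit sphere of $\mathbb R^n$ by finitely many caps of positive measure and diameter at most 1. If each cap contains the normal of a hyperplane at distance at most $R/2$, then $Z_0\subset B_R$. Therefore
$$\mathsf P(Z_0\not\subset B_R)\le Ce^{-cR}.\tag{3}$$
In particular $Y$ attains its maximum at some point $y_*$. Concavity gives
$$y_*+\frac{M-t}{M-s}(Z_s-y_*)\subset Z_t\subset Z_s\qquad(s<t<M).\tag{4}$$
So every $Z_s$ is bounded. For $s<M$, it depends continuously on $s$, both in Hausdorff distance and in volume.

**Lemma 4.** *For $s\ge0$ and $G$ as in (2),*
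$$\mathsf E\Big[\frac{G(Z_s)\mathbf 1\{M>s\}}{|Z_0|}\Big]=\gamma e^{-bs}\,\mathsf E\,G(Z).$$

*Proof.* We may assume $G\ge0$. Fix $y$ and put $j(v)=s+\langle v,y\rangle$.

The event $\{Y(y)>s\}$ has probability $\exp(-\int j^+dm)$. Given this event, the points form a Poisson process on $\{h>j^+(v)\}$. Likewise, $\{Y(-y)>-s\}$ has probability $\exp(-\int j^-dm)$, and given it the points form a Poisson process on $\{h>j^-(v)\}$.

The map $(h,v)\mapsto(h-j(v),v)$ sends the first conditioned process to the second, and replaces $Y$ by $Y(y+\cdot)-s$. Since $\int j\,dm=bs$, every measurable $\Psi\ge0$ satisfies
$$\mathsf E\big[\Psi(Y(y+\cdot)-s);\,y\in Z_s\big]=e^{-bs}\,\mathsf E\big[\Psi(Y);\,-y\in Z_{-s}\big].$$
Take
$$\Psi(\phi)=\frac{G(\{\phi>0\})}{|\{\phi>0\}|\,|\{\phi>-s\}|}$$
and integrate over $y\in\mathbb R^n$. The left side becomes the expectation in the lemma. The right side becomes $e^{-bs}\mathsf E[G(Z_0)/|Z_0|]$. Now apply (2). ∎

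## 3. A general criterion

Put $N=r/\delta$, so that $r\le N\le r^2$. The *clearance* of $\xi=(F,a)$ in direction $u$ is
$$g_\xi(u)=\delta^{-1}\big(\operatorname{dist}(F,[0,ru])-a\big).\tag{5}$$
For planar cylinders we use a signed variant, defined in §4.5. This section uses only the following properties:

* $\xi$ meets $[0,ru]$ if and only if $g_\xi(u)\le0$;
* $g_\xi$ is $N$-Lipschitz on $\mathbb S$;
* the process of functions $g_\xi$ is rotation invariant;
* $\Lambda(g_\xi(e_1)\le s)<\infty$ for every $s$.

Let $g=\min_\xi g_\xi$, so that $V=\{g>0\}$. Near $e_1$ we use the chart
$$\chi(y)=\Big(\cos\frac{|y|}N,\ \frac y{|y|}\sin\frac{|y|}N\Big),\qquad y\in\mathbb R^n .$$

We shall verify two conditions.

**(D) Decorrelation.** For all $u\in\mathbb S$,
$$\Lambda\big(g_\xi(u)\le0<g_\xi(e_1)\big)\ge c\min(N|u-e_1|,\sqrt r)-C.$$

**(L) Local approximation.** There is a measure $m$ as in §2 with the following property. Fix any $A\geq1$ and put
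$$R=A\log(1/\varepsilon),\qquad I=(-2,2R],\qquad\mathcal N=\{\xi:g_\xi(e_1)\in I\}.$$
Then there are $\zeta=O(R^2\varepsilon)$, a set $\mathcal G\subset\mathcal N$, and a measurable map $\mathcal G\ni\xi\mapsto(h_\xi,v_\xi)\in I\times B_1$ such that:

* **(L1)** $\Lambda(\mathcal N\setminus\mathcal G)\le\zeta$;
* **(L2)** the image of $\Lambda|_{\mathcal G}$ is within $\zeta$, in total variation, of $dh\,m(dv)$ on $I\times B_1$;
* **(L3)** for $\xi\in\mathcal G$ and $y\in B_R$,
$$\big|g_\xi(\chi(y))\wedge R-(h_\xi-\langle v_\xi,y\rangle)\wedge R\big|\le\zeta.$$

**Proposition 5.** *Conditions (D) and (L) imply the conclusions of Theorems 1 and 2.*

*Proof.* We may assume $\zeta\ge R^2\varepsilon$. Let $U=\{g>-1\}$ and $\mathsf P^*=\mathsf P(\,\cdot\mid e_1\in U)$.

**Step 1: changing the level.** Let $s\in\{-1,0\}$. By (L3) at $y=0$, the conditions $g_\xi(e_1)\le s$ and $h_\xi\le s$ can disagree on $\mathcal G$ only if $|h_\xi-s|\le\zeta$. By (L2), such obstacles have measure $O(\zeta)$. Hence
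$$\Lambda(-2<g_\xi(e_1)\le0)=2b+O(\zeta),\qquad\mathsf P(e_1\in U)=f(r)e^{b+O(\zeta)}.\tag{6}$$

**Step 2: localisation.** By Poisson void probabilities, rotation invariance, (6) and (D),
$$\begin{aligned}\mathsf P\big(g(u)>-2,\ g(e_1)>-2\big)&\le e^{2\Lambda(-2<g_\xi(e_1)\le0)}\,\mathsf P\big(g(u)>0,\ g(e_1)>0\big)\\&\le Cf(r)e^{-c\min(N|u-e_1|,\sqrt r)}.\end{aligned}$$
Take a maximal $1/N$-separated subset of $\mathbb S$. It has $O(N^n)$ points, and $O(j^n)$ of them lie within $j/N$ of $e_1$ for $j\ge1$. Every point of $U$ is within $1/N$ of a net point $u$, and then $g(u)>-2$. Since $\mathsf P(e_1\in U)\ge f(r)$, a union bound gives
$$\mathsf P^*\big(U\not\subset\chi(B_R)\big)\le Ce^{-cR}+CN^ne^{-c\sqrt r}.\tag{7}$$
The exponents $c$ in (3) and (7) do not depend on $A$. Fix $A$ so large that both bounds are $O(\varepsilon)$.

**Step 3: coupling.** Under $\mathsf P^*$, the obstacles form a Poisson process with intensity $\Lambda$ restricted to $\{g_\xi(e_1)>-1\}$. Those outside $\mathcal N$ satisfy $g_\xi>R$ on $\chi(B_R)$. Similarly, limit points with $h_i-1>2R$ do not affect $(Y-1)\wedge R$ on $B_R$.

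By (L1), with probability $1-O(\zeta)$ no obstacle lies in $\mathcal N\setminus\mathcal G$. By (L2) and Step 1, the marks $(h_\xi,v_\xi)$ of the obstacles in $\mathcal G$ have intensity within $O(\zeta)$ of $dh\,m(dv)$ on $(-1,2R]\times B_1$. They can therefore be coupled to coincide, with probability $1-O(\zeta)$, with the points $(h_i-1,v_i)$ in that set.

Together with (3) and (7), this gives an event $\mathcal E$ of probability $1-O(\zeta)$ on which
$$U\subset\chi(B_R),\qquad Z_0\subset B_R,\qquad\sup_{B_R}\big|(g\circ\chi)\wedge R-(Y-1)\wedge R\big|\le\zeta.$$
On $\mathcal E$ we can thus write $U=\chi(\hat U)$ and $V=\chi(\hat V)$, where $\hat U,\hat V\subset B_R$ and
$$Z_\zeta\subset\hat U\subset Z_{-\zeta},\qquad Z_{1+\zeta}\subset\hat V\subset Z_{1-\zeta}.\tag{8}$$
The Jacobian of $\chi$ on $B_R$ is $N^{-n}(1+O(R^2/N^2))$. So (4) and (8) give
$$N^n\sigma(U)=(1+O(\zeta))|Z_0|\qquad\text{on }\mathcal E\cap\{M>1/2\},\tag{9}$$
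with a deterministic implied constant.

**Step 4: the probability.** Let $X$ be a bounded rotation-invariant function of $V$. Insert $1=\int\mathbf 1\{u\in U\}\sigma(du)/\sigma(U)$, and use Fubini's theorem and rotation invariance:
$$\mathsf E[X;V\ne\emptyset]=d\kappa_dN^n\,\mathsf P(e_1\in U)\;\mathsf E^*\Big[\frac{X\,\mathbf 1\{V\ne\emptyset\}}{N^n\sigma(U)}\Big].\tag{10}$$
If $V\ne\emptyset$, then $U$ contains a cap of radius $1/N$, so $N^n\sigma(U)\ge c$. If $M>1/2$, then $|Z_0|\ge2^{-n}\kappa_n$. Hence the complement of $\mathcal E$ contributes $O(\zeta)$ to each expectation below.

By (8) and (9), the last expectation in (10) with $X=1$ lies between
$$\mathsf E\Big[\frac{\mathbf 1\{M>1+\zeta\}}{|Z_0|}\Big]-C\zeta\qquad\text{and}\qquad\mathsf E\Big[\frac{\mathbf 1\{M>1-\zeta\}}{|Z_0|}\Big]+C\zeta.$$
By Lemma 4, both equal $\gamma e^{-b}+O(\zeta)$. The factor $e^{-b}$ cancels the factor $e^b$ in (6), and we obtain
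$$P_{\rm vis}(r)=d\kappa_d\gamma N^nf(r)(1+O(\zeta)).$$
This is Theorem 1.

**Step 5: the shape.** Take $X=G(N\overline V,N^n\sigma(V))$ and consider
$$\frac{X\,\mathbf 1\{V\ne\emptyset\}}{N^n\sigma(U)}-\frac{G(Z_1,|Z_1|)\,\mathbf 1\{M>1\}}{|Z_0|}.\tag{11}$$
The formula of Lemma 4 with $G=1$ is continuous in $s$, so $\mathsf P(M=1)=0$.

If $M<1$, then (11) vanishes on $\mathcal E$ as soon as $\zeta<1-M$. If $M>1$, use (4), (8), (9) and the estimate $N(\chi(y)-e_1)=(0,y)+O(R^2/N)$ on $B_R$. They show that, on $\mathcal E$, (11) is bounded in absolute value by a function of $Y$ and $r$ that tends to zero as $r\to\infty$.

Thus (11) tends to zero in probability, and it is uniformly bounded. By Lemma 4, the last expectation in (10) converges to $\gamma e^{-b}\mathsf E\,G(Z,|Z|)$. Dividing by the case $X=1$ proves Theorem 2. ∎

## 4. Verifying the conditions

### 4.1 Condition (D) in all models

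The following bound is proved in [MS1, §§3.2, 4.3, 5.3]:
$$\mathsf P(u\in V\mid e_1\in V)\le C\exp\big(-c\,\delta^{-1}\min(r|u-e_1|,1)\big).\tag{12}$$
For balls and interlacements it is proved for all $u\in\mathbb S$, and for cylinders for $|u-e_1|\le1$. For planar cylinders it is proved with $r|u-e_1|$ in place of the minimum.

The left side of (12) equals $\exp(-\Lambda(g_\xi(u)\le0<g_\xi(e_1)))$. This gives (D), except for cylinders with $|u-e_1|>1$.

A convex obstacle that blocks both $e_1$ and $u$ blocks every direction on a shortest arc between them. Moreover,
$$\Lambda(\xi\text{ blocks }u\text{ but not }e_1)=\Lambda(\xi\text{ blocks }e_1)-\Lambda(\xi\text{ blocks both}).$$
For cylinders this quantity is therefore non-decreasing in $|u-e_1|$, which covers the remaining range.

### 4.2 Linearising the clearance

It remains to prove (L). In every case except planar cylinders, we take $b=2\lambda$ and let $m$ be the image of $b\,dt\,d\theta$, $t\in[0,1]$, under $(t,\theta)\mapsto t\theta$. Then $\int|v|\,dm=\lambda$, as required. In these cases $\delta\le r^{-1}\log^2r$ and $R=O(\log r)$.

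For $0\le x_1\le r$ and $x'\ne0$, put $v(x)=(x_1/r)\,x'/|x'|$.

**Lemma 6.** *In these cases, let $\xi=(F,a)\in\mathcal N$ with $r^{-1/2}\le a\le r/2$, and let $v\in B_1$. Suppose that every $x\in F\cap\ell(a+2R\delta)$ satisfies $0\le x_1\le r$ and $|v(x)-v|\le\omega$. Then, for $y\in B_R$,*
$$\big|g_\xi(\chi(y))\wedge R-(g_\xi(e_1)-\langle v,y\rangle)\wedge R\big|\le R\omega+CR^2\delta/a.$$

*Proof.* Points outside $\ell(a+2R\delta)$ are at distance more than $a+R\delta$ from $[0,r\chi(y)]$. They affect neither $g_\xi(\chi(y))\wedge R$ nor $g_\xi(e_1)$.

Let $x\in F\cap\ell(a+2R\delta)$. Then $|x|\le2r$ and $|x'|=\operatorname{dist}(x,\ell)\ge a/2$. Let $\mathcal O$ be the rotation in the plane of $e_1$ and $\chi(y)$ that takes $\chi(y)$ to $e_1$. Its angle is $|y|\delta/r$. The vector $w=\mathcal Ox-x$ therefore satisfies
$$|w|\le2R\delta,\qquad w'=-(x_1/r)\,\delta y+O(R^2\delta^2/r).$$
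The distance from $x$ to $[0,r\chi(y)]$ equals $\operatorname{dist}(x+w,\ell)$. This lies between $|x'+w'|$ and $|(0,x')+w|$, so
$$0\le\operatorname{dist}(x+w,\ell)-|x'|-\Big\langle\frac{x'}{|x'|},w'\Big\rangle\le\frac{|w|^2}{2|x'|}.$$
Consequently
$$\operatorname{dist}(x,[0,r\chi(y)])=\operatorname{dist}(x,\ell)-\delta\langle v(x),y\rangle+O(R^2\delta^2/a).$$
Replace $v(x)$ by $v$, at a cost of at most $\delta R\omega$, and minimise over $x$. ∎

### 4.3 The Boolean model

We have
$$|\ell(s)|=\kappa_ds^d+\kappa_ns^nr,\qquad f(r)=e^{-\alpha\mathsf E|\ell(\rho)|}.\tag{13}$$
Let $\mathcal G$ consist of the balls $(x,a)\in\mathcal N$ with $0\le x_1\le r$ and $r^{-1/2}\le a\le r/2$. Write $x=(rt,(a+h/r)\theta)$, and set $h_\xi=h=g_\xi(e_1)$ and $v_\xi=t\theta$. Lemma 6 with $\omega=0$ gives (L3).

In polar coordinates, the density of $(h,t,\theta)$ with respect to $dh\,dt\,d\theta$ is
$$\alpha n\kappa_n\,\mathsf E\big[(\rho+h/r)^{d-2};\ r^{-1/2}\le\rho\le r/2\big]=b+O(\varepsilon),$$
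uniformly in $h\in I$. Here we used $\mathsf E\rho^d<\infty$ and the definition of $\varepsilon$. This gives (L2), and also $\Lambda(\mathcal G)=|I|(b+O(\varepsilon))$.

Finally, by (13) and the mean value theorem,
$$\Lambda(\mathcal N)\le\alpha\,\mathsf E\big[|\ell(\rho+2R\delta)|-|\ell((\rho-2\delta)^+)|\big]\le|I|\big(b+O(R/r)\big).$$
Subtracting $\Lambda(\mathcal G)$ gives (L1).

### 4.4 Cylinders in dimension $d\ge3$

Let $\phi$ be the angle between the direction $w$ and $e_1$. Then
$$\mathsf E\sin\phi=\frac{\int_0^\pi\sin^{d-1}\phi\,d\phi}{\int_0^\pi\sin^{d-2}\phi\,d\phi}=\frac{(d-1)\kappa_{d-1}^2}{d\kappa_d\kappa_{d-2}}.$$
Projecting $\ell(s)$ onto $w^\perp$ gives a formula that is also valid for $d=2$:
$$\Lambda(F\cap\ell(s)\ne\emptyset)=\alpha\big(\kappa_{d-1}s^{d-1}+\kappa_{d-2}s^{d-2}\,r\,\mathsf E\sin\phi\big).\tag{14}$$
At $s=\rho$ this is $-\log f(r)$. Since $b=\alpha(d-2)\kappa_{d-2}\rho^{d-3}\mathsf E\sin\phi$, we get $\Lambda(\mathcal N)=|I|(b+O(R/r))$.

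Given $w\ne\pm e_1$, almost every line with direction $w$ has a unique representation
$$F=rte_1+s\theta+\mathbb Rw,$$
where $t\in\mathbb R$, $s>0$, and $\theta$ is a unit vector orthogonal to $e_1$ and $w$. Lebesgue measure on $w^\perp$ becomes
$$r\sin\phi\,dt\cdot(d-2)\kappa_{d-2}s^{d-3}ds$$
times the uniform law of $\theta$ in $\{e_1,w\}^\perp$.

Let $\mathcal G$ consist of the lines with
$$s=\rho+h\delta\ \text{ for some }h\in I,\qquad\sin\phi\ge r^{-1/2},\qquad r^{-1/2}\le t\le1-r^{-1/2}.$$
Set $h_\xi=h=g_\xi(e_1)$ and $v_\xi=t\theta$. After integration over $w$, symmetry about the axis makes $\theta$ uniform on the unit sphere of $\mathbb R^n$. So $(h,t,\theta)$ has density $b+O(\varepsilon)$ on its range. This gives (L2), and comparison with $\Lambda(\mathcal N)$ gives (L1).

The point $rte_1+s\theta+qw$ is at distance $(s^2+q^2\sin^2\phi)^{1/2}$ from the axis. If it lies in $\ell(\rho+2R\delta)$, then $|q|\sin\phi\le C\sqrt{R/r}$, and so $|q|\le C\sqrt R$. Its first coordinate is then in $[0,r]$. Lemma 6 applies with $\omega=C\sqrt{R/r}$ and gives (L3).

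### 4.5 Cylinders in the plane

Dilating the plane preserves $V$ and $\alpha r$, and hence preserves the assertions of Theorems 1 and 2. We may therefore assume $\rho=2$.

Write $F=\{x:\langle x,e_\phi\rangle=p\}$, where $e_\phi=(\cos\phi,\sin\phi)$, $p>0$ and $\phi\in[0,2\pi)$. Then $\Lambda=\frac\alpha\pi\,dp\,d\phi$. In place of (5), use
$$g_\xi(u)=p-2-r\langle u,e_\phi\rangle^+ .$$
This function has the four properties listed in §3.

Put $h_\xi=g_\xi(e_1)$ and $v_\xi=\mathbf 1\{\cos\phi>0\}\sin\phi$. On $\mathcal N$, the pair $(h_\xi,\phi)$ has intensity $\frac\alpha\pi\,dh\,d\phi$ on $I\times[0,2\pi)$. Let $m$ be the image of $\frac\alpha\pi d\phi$ under $\phi\mapsto v_\xi$. It is symmetric, and $\int|v|\,dm=2\alpha/\pi=\lambda$.

Take $\mathcal G=\mathcal N\cap\{|\cos\phi|>R/r\}$. Then (L1) and (L2) hold with error $O(R^2/r)$. On $\mathcal G$, for $|y|\le R$, the number $\langle\chi(y),e_\phi\rangle=\cos(\phi-y/r)$ has the sign of $\cos\phi$. Taylor's formula gives
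$$g_\xi(\chi(y))=h_\xi-v_\xi y+O(R^2/r),$$
which is (L3).

## 5. Brownian interlacements

Let $W$ be Brownian motion, with law $\mathsf P_x$ when started at $x$, and let $H_K$ be its entrance time in $K$. Let $\mu_K$ be the equilibrium measure of a compact set $K$. We use two classical facts [PS, Chapter 3]:

* $\mu_K$ has mass $\mathrm{cap}(K)$. For a convex body $K$, its potential at $x$ is $\mathsf P_x(H_K<\infty)$.
* If $K$ lies inside a ball $B$, then $\mu_K=\mathsf P_{\mu_B}(H_K<\infty,\,W_{H_K}\in\cdot\,)$.

Let $B$ be the ball of radius $2r$ about the origin. Only the trace of the trajectories in $B$ affects $V$, and the law of this trace is determined by its avoidance probabilities. We may therefore take $\Lambda=\alpha\mathsf P_{\mu_B}$, with $F$ the range of the path.

Put $\rho_-=\rho-2\delta$, $\rho_+=\rho+2R\delta$ and $q_s(x)=\mathsf P_x(H_{\ell(s)}=\infty)$. Then $\mathcal N$ consists of the paths that hit $\ell(\rho_+)$ and avoid $\ell(\rho_-)$. The set $\ell(\rho_-)$ contains the ball of radius $\rho_-$ about each point of $\ell$, so
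$$q_{\rho_-}(x)\le1-(\rho_-/\rho_+)^{d-2}\le CR\delta\qquad(x\in\ell(\rho_+)).\tag{15}$$

Define
$$(\psi,\eta)=\begin{cases}\big((d-3)/\rho,\ r^{-1/2}\big),&d\ge4,\\ \big(1/(\rho\log r),\ \log^{-3}r\big),&d=3,\end{cases}$$
and call $\{x:\eta r\le x_1\le(1-\eta)r\}$ the *bulk*. The next lemma is a quantitative version of [MS2, Lemma 2.2], and uses the same comparison with infinite cylinders.

**Lemma 7.** *Uniformly over $x$ in the bulk and $\rho_-\le s<|x'|\le\rho_++\delta$,*
$$q_s(x)=\psi\,(|x'|-s)\,(1+O(\varepsilon)).$$

*Proof.* Write $W=(W^1,W')$, and let $\tau_t$ be the first time at which $|W'|=t$. For $T>|x'|$, put $\tau=\tau_s\wedge\tau_T$ and
$$p_T=\mathsf P_x(\tau_T<\tau_s)=\int_s^{|x'|}t^{2-d}dt\Big/\int_s^Tt^{2-d}dt.\tag{16}$$
If $W$ avoids $\ell(s)$ and $\tau_s<\tau_T$, then $|W^1_\tau-x_1|\ge\eta r$. Since $W^1$ is independent of $W'$, Chebyshev's inequality gives
$$q_s(x)\le p_T+(\eta r)^{-2}\,\mathsf E_x[\tau;\,\tau_s<\tau_T].\tag{17}$$

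Suppose $d\ge4$, and take $T=\eta r=\sqrt r$. From radius $t>s$, the process $W'$ reaches radius $s$ with probability $(s/t)^{d-3}\le s/t$. By the Markov property and Itô's formula for $|W'|$,
$$\mathsf E_x[\tau;\tau_s<\tau_T]\le\mathsf E_x\int_0^\tau\frac{s\,dt}{|W'_t|}=\frac{2s}{n-1}\big(\mathsf E_x|W'_\tau|-|x'|\big)\le CTp_T.$$
A path that avoids the infinite cylinder also avoids $\ell(s)$. Hence $p_\infty\le q_s(x)\le(1+C/T)p_T$, where $p_\infty=\lim_{T\to\infty}p_T$. By (16), both bounds have the claimed form.

Suppose $d=3$, and take $T=\eta r/\log r$. Then $2\mathsf E_x\tau=\mathsf E_x|W'_\tau|^2-|x'|^2\le T^2p_T$. So (17) gives $q_s(x)\le(1+\log^{-2}r)p_T$. A path that has reached $|W'|=r\log r$ avoids $B$ from then on with probability at least $1-2/\log r$. Hence $q_s(x)\ge(1-2/\log r)p_{r\log r}$. By (16), both bounds equal
$$\frac{|x'|-s}{\rho\log r}\Big(1+O\Big(\frac{\log\log r}{\log r}\Big)\Big).\qquad∎$$

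We now verify (L). For a path in $\mathcal N$, let $z$ be its entrance point in $\ell(\rho_+)$. Let $\mathcal N'\subset\mathcal N$ consist of the paths for which $z$ is in the bulk.

**The ends.** The part of $\ell(\rho_+)$ outside the bulk is covered by $O(\eta r)$ unit balls. Its capacity, and therefore its $\mu_{\ell(\rho_+)}$-measure, is $O(\eta r)$. By the strong Markov property and (15),
$$\Lambda(\mathcal N\setminus\mathcal N')\le C\eta r\,R\delta=O(R\varepsilon).\tag{18}$$

**The marks.** On $\mathcal N'$, write $z=(rt,\rho_+\theta)$ and $D=\operatorname{dist}(F,\ell)$. Define
$$v_\xi=t\theta,\qquad h_\xi=2R-|I|\,\frac{q_D(z)}{q_{\rho_-}(z)}.$$
For Brownian motion started at $z$, we have $\mathsf P_z(D>s)=q_s(z)$. This law has no atoms in $(0,\infty)$, because Brownian motion enters the interior of a convex body immediately after touching it. So, given $z$ and $D>\rho_-$, the mark $h_\xi$ is exactly uniform on $I$.

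By Lemma 7, and since $\rho_+-\rho_-=|I|\delta$,
$$h_\xi=2R-\frac{\rho_+-D}\delta(1+O(\varepsilon))=g_\xi(e_1)+O(R\varepsilon).\tag{19}$$

As distributions, $\mu_{\ell(\rho_+)}=\frac12\Delta q_{\rho_+}$. The function $q_{\rho_+}$ vanishes on $\ell(\rho_+)$. Outside that set it is harmonic, and it is smooth up to the lateral surface. So on this surface the density of $\mu_{\ell(\rho_+)}$ is half the outward normal derivative of $q_{\rho_+}$. By Lemma 7, this density is $\frac12\psi(1+O(\varepsilon))$ in the bulk.

The surface element is $rn\kappa_n\rho_+^{d-2}\,dt\,d\theta$, and $q_{\rho_-}(z)=\psi|I|\delta(1+O(\varepsilon))$. Under $\Lambda|_{\mathcal N'}$, the triple $(h_\xi,t,\theta)$ therefore has density
$$\tfrac12\alpha n\kappa_n\rho^{d-2}\psi^2r\delta\,(1+O(\varepsilon))=2\lambda\,(1+O(\varepsilon))\tag{20}$$
for $h\in I$ and $t\in[\eta,1-\eta]$.

**Most paths approach the cylinder at only one place.** Put $\beta=r^{-1/2}$. Let $\mathcal G\subset\mathcal N'$ consist of the paths for which $F\cap\ell(\rho_+)$ lies within distance $\beta$ of $z$.

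Let $\bar z=z_1e_1$, and let $S$ be the exit time of the shell $\{\rho_-<|x-\bar z|<\rho_-+\beta\}$. This shell contains $z$, and its inner sphere lies in $\ell(\rho_-)$. Starting from $z$, the probability of exiting through the outer sphere is at most $CR\delta/\beta$.

In the shell, the function
$$\varphi(x)=(|x-\bar z|-\rho_-)(\rho_-+\beta-|x-\bar z|)$$
satisfies $\frac12\Delta\varphi=-1+O(\beta)\le-\frac12$. Hence $\mathsf E_zS\le2\varphi(z)\le CR\delta\beta$. Doob's inequality gives
$$\mathsf P_z\Big(\sup_{t\le S}|W_t-z|\ge\beta\Big)\le\frac{d\,\mathsf E_zS}{\beta^2}\le\frac{CR\delta}\beta.$$
So the path reaches distance $\beta$ from $z$ before hitting $\ell(\rho_-)$ with probability at most $CR\delta/\beta$.

A path in $\mathcal N'\setminus\mathcal G$ must do this, then visit $\ell(\rho_+)$, and then avoid $\ell(\rho_-)$ forever. The strong Markov property, (15) and $\mathrm{cap}(\ell(\rho_+))\le Cr$ give
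$$\Lambda(\mathcal N'\setminus\mathcal G)\le Cr\cdot\frac{R\delta}\beta\cdot R\delta=CR^2r^{3/2}\delta^2=O(R^2\varepsilon).\tag{21}$$

Now (L1) follows from (18) and (21), and (L2) follows from (20) and (21). Condition (L3) follows from (19) and Lemma 6 with $\omega=C\beta$.

Conditions (D) and (L) thus hold in every case, and Proposition 5 proves Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

Let $K=\ell(\rho)$, so that $f(r)=e^{-\alpha\,\mathrm{cap}(K)}$. By Theorem 1, it suffices to prove the following expansion. Its leading term is [MS2, Lemma 2.1].

**Lemma 8.** *For $d\ge4$ there is a real constant $c_*=c_*(d,\rho)$ such that*
$$\mathrm{cap}(K)=kr+4\rho^2\,\mathbf 1\{d=4\}\log r+c_*+o(1).$$

*Proof.* Let $\nu$ be the uniform measure on $\{|x'|=\rho\}$ with mass $k$ per unit length. Integrating the Green function of $\mathbb R^d$ along the axis gives the Green function of $\mathbb R^n$. Moreover, $k$ is the capacity of a ball of radius $\rho$ in $\mathbb R^n$. So the potential of $\nu$ equals 1 on $\{|x'|\le\rho\}$, which contains $K$.

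Split $\nu=\nu_-+\nu_0+\nu_+$ according to whether $x_1<0$, $0\le x_1\le r$ or $x_1>r$. Let $\Phi_-,\Phi_0,\Phi_+$ be the corresponding potentials, and put $p_r(x)=\mathsf P_x(H_K<\infty)$. Integrate the potential of $\nu$ against $\mu_K$. By symmetry of the Green function, and reflection in $\{x_1=r/2\}$,
$$\mathrm{cap}(K)=\int p_r\,d\nu=kr+2\int p_r\,d\nu_-.\tag{22}$$

Let $x\in\operatorname{supp}\nu_-$ with $x_1=-s$. For each integer $j\ge0$, comparison with a ball gives
$$\mathsf P_x\big(W\text{ hits }K\cap\{z:|z_1-j|\le1+\rho\}\big)\le C(1+s+j)^{2-d}.\tag{23}$$
Summing over $j$ gives $p_r(x)\le C(1+s)^{3-d}$. For $d\ge5$ this bound is integrable in $s$. Since $p_r$ increases with $r$, the last integral in (22) converges. This proves the lemma for $d\ge5$.

Now let $d=4$, so that $k=2\pi\rho$. The function $\Phi_0$ is continuous, is harmonic off $K$, and vanishes at infinity. Thus $\Phi_0(x)=\mathsf E_x[\Phi_0(W_{H_K});H_K<\infty]$. Since $\Phi_-+\Phi_0+\Phi_+=1$ on $K$,
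$$p_r=\Phi_0+J_-+J_+,\qquad J_\pm(x)=\mathsf E_x[\Phi_\pm(W_{H_K});H_K<\infty].$$
We integrate the three terms against $\nu_-$.

*The term $\Phi_0$.* For $|z'|\le\rho$ and $z_1=t\to\infty$, direct integration gives $\Phi_-(z)=\frac k{2\pi^2t}+O(t^{-3})$. Also $\Phi_-\le1$ on the cylinder. Hence
$$\int\Phi_0\,d\nu_-=\int\Phi_-\,d\nu_0=\frac{k^2}{2\pi^2}\log r+\text{const}+o(1).$$
The same estimates show that, on $K$,
$$\Phi_-(z)\le\frac{C}{1+|z_1|},\qquad\Phi_+(z)\le\frac{C}{1+|r-z_1|}.$$

*The term $J_+$.* By (23),
$$\int J_+\,d\nu_-\le C\sum_{0\le j\le r}\frac1{(1+r-j)(1+j)}\longrightarrow0.$$

*The term $J_-$.* By (23),
$$J_-(x)\le C\sum_{j\ge0}(1+j)^{-1}(1+s+j)^{-2}.$$
This bound does not depend on $r$ and is integrable in $s$. As $r\to\infty$, the set $K$ increases to a closed half-infinite cylinder $K_\infty$. Each path either misses $K_\infty$ or satisfies $H_K=H_{K_\infty}$ for all large $r$. So $J_-$ converges pointwise, and $\int J_-\,d\nu_-$ converges by dominated convergence.

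Substituting into (22), and using $k^2/\pi^2=4\rho^2$, completes the proof. ∎
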